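\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\OO{{\mathcal O}}
\def\que{{\mathbb Q}}
\def\real{{\mathbb R}}
\def\hyp{{\mathbb H}}
\def\ba{{\boldsymbol a}}
\def\be{{\boldsymbol e}}
\def\bt{{\boldsymbol t}}
\def\bu{{\boldsymbol u}}
\def\bx{{\boldsymbol x}}
\def\bwy{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\bo{{\boldsymbol 0}}
\def\id{\operatorname{id}}

\begin{document}

\title[A short proof of effective Witt decomposition]{A short proof of the effective Witt decomposition and Cartan-Dieudonn{\'e} theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a symmetric bilinear form on $K^N$, where $K$ is a number field, and let $Z \subseteq K^N$ be a subspace. Fukshansky proved that $(Z,F)$ has a Witt decomposition with components of explicitly bounded height. We give a short self-contained proof, based on one determinant inequality and one application of Minkowski's convex body theorem. It also gives better bounds: the exponent of the height of $Z$, previously quadratic in the Witt index, is at most $4$. The same inequality yields Fukshansky's effective Cartan-Dieudonn{\'e} theorem, with at most $\dim Z$ reflections and with exponents that are linear rather than exponential in $\dim Z$.
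\end{abstract}

\maketitle

\section{Introduction and notation}

Fix a number field $K$, an integer $N \geq 2$, and a symmetric bilinear form $F$ on $K^N$. We identify $F$ with its matrix and abbreviate $F(\bx,\bx)$ to $F(\bx)$. Let $Z \subseteq K^N$ be a subspace of dimension $L$ on which $F$ has rank $r \geq 1$. For a subspace $U \subseteq Z$ put $U^{\perp} = \{ \bx \in Z : F(\bx,U) = 0 \}$, so that $Z^{\perp}$ is the radical of $Z$. We call $U$ {\it regular} if $U \cap U^{\perp} = \{\bo\}$, {\it totally isotropic} if $F$ vanishes identically on $U$, and {\it anisotropic} if $F(\bx) \neq 0$ for all non-zero $\bx \in U$. A {\it hyperbolic plane} is a regular plane which is not anisotropic. Witt's theorem provides an orthogonal decomposition
\begin{equation}
\label{decompose}
Z = Z^{\perp} \perp \hyp_1 \perp \dots \perp \hyp_M \perp V,
\end{equation}
in which the $\hyp_i$ are hyperbolic planes and $V$ is anisotropic. The {\it Witt index} $M$ is the largest dimension of a totally isotropic subspace of $Z/Z^{\perp}$.

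Fukshansky showed that all the summands in (\ref{decompose}) can be chosen of explicitly bounded height (Theorem~1.3 of \cite{witt}). His result belongs to the study of small zeros of quadratic forms begun by Cassels \cite{cassels}; see \cite{survey} for a survey. The proof in \cite{witt} uses Vaaler's theorems on totally isotropic subspaces \cite{vaaler1} and on the radical \cite{vaaler2}, the Bombieri-Vaaler form of Siegel's Lemma \cite{BV}, Brill-Gordan duality, and the Struppeck-Vaaler inequality \cite{SV}. It splits off one plane at a time. Each step raises the bound on the height of the remaining space, and these losses are followed through an induction. The later treatments known to us, such as Theorem~3.1 of \cite{CFH2}, rest on the same argument.

Our proof quotes none of these five results and has no such induction. It depends on two observations. First, a single inequality for the two kernels of a bilinear pairing (Lemma~\ref{pairing}) controls the radical, orthogonal complements, and totally isotropic subspaces alike. Second, if we do not ask for orthogonality, a subspace of $X$ always has a complement in $X$ of height at most that of $X$. This lets us build a whole chain of regular subspaces $U_1 \subset \dots \subset U_M$ under one height bound. We take orthogonal complements only at the end, so no losses accumulate.
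\bigskip

The other main result of \cite{witt}, Theorem~1.4 there, concerns the isometry group $\OO(Z,F)$ of a regular space. By the Cartan-Dieudonn{\'e} theorem each isometry is a product of at most $L$ reflections. Fukshansky obtains at most $2L-1$ reflections, with a height bound involving the exponent $5^{L-1}$. Here too we build a chain first and orthogonalize last. This gives at most $L$ reflections and exponents linear in~$L$.

Several ingredients are borrowed. The plan of section~3, which compares a totally isotropic subspace of least height with a neighboring one, is due to Schlickewei, Schmidt and Vaaler \cite{schlickewei,SS,vaaler1,vaaler2}; see section~3 of \cite{CFH1} for an account, and Gaudron and R{\'e}mond \cite{GR} for sharper and more general results. We claim no novelty for the statements in that section. Our simplification there is to use Lemma~\ref{pairing} in place of Vaaler's calculus of local projections. Estimates like those of Corollary~\ref{three} and Lemma~\ref{isometry} occur in \cite{witt}, and a coordinate hyperplane section is used in the proof of Theorem~2.4 there. The algebra in section~6 goes back to Scherk \cite{scherk} and Wall \cite{wall}; see sections~1 and~2 of \cite{MP}.
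\bigskip

Our heights are those of \cite{witt}. Let $d$ be the degree, $O_K$ the ring of integers, and $\D_K$ the discriminant of $K$. For a place $v$, let $K_v$ be the completion, $d_v$ the local degree, and $\|\ \|_v$ the absolute value extending the usual real or $p$-adic one on $\que$. If $v \nmid \infty$, then $O_v$ is the valuation ring of $K_v$. We have $\sum_{v | \infty} d_v = d$, and the product formula $\prod_v \|a\|_v^{d_v} = 1$ holds for $a \in K^{\times}$. For a vector or matrix $\bx$, let $\|\bx\|_v$ be the Euclidean norm of its entries if $v | \infty$, and their maximum norm if $v \nmid \infty$. These norms are submultiplicative for matrix products, and they satisfy Hadamard's inequality $\| \bx_1 \wedge \dots \wedge \bx_j \|_v \leq \prod_i \|\bx_i\|_v$. The height of a non-zero vector or matrix over $K$ is
$$H(\bx) = \prod_v \|\bx\|_v^{d_v/d}.$$
A subspace $X \subseteq K^N$ with basis $\bx_1,\dots,\bx_j$ has height $H(X) = H(\bx_1 \wedge \dots \wedge \bx_j)$, and $H(\{\bo\}) = 1$. By the product formula, heights are unchanged by scaling and are at least~$1$. By Northcott's theorem, only finitely many subspaces of $K^N$ have height below a given bound. For regular $Z$ and $\sigma \in \OO(Z,F)$, $H(\sigma)$ is the least height of the matrix of an isometry of $(K^N,F)$ that extends $\sigma$. Finally, put
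$$C_K(j) = 2 |\D_K|^{\frac{1}{2d}} \prod_{v | \infty} r_v(j)^{\frac{d_v}{d}}, \qquad
r_v(j) = \begin{cases} \pi^{-1/2}\, \Gamma(j/2+1)^{1/j} & \text{for real $v$,} \\ (2\pi)^{-1/2}\, \Gamma(j+1)^{1/(2j)} & \text{for complex $v$.} \end{cases}$$

We can now state the two theorems. The last part of each is the corresponding theorem of \cite{witt}, with its original constants.

\begin{thm} \label{main} Suppose that $M \geq 1$, and put $G = \{ 3 C_K(r-M)^2 H(F) \}^{(r-M)/2}$. Then $(Z,F)$ has a decomposition (\ref{decompose}) with
\begin{equation}
\label{new}
\begin{aligned}
H(Z^{\perp}) & \leq H(F)^{r/2} H(Z), & \quad H(V) & \leq G\, H(F)^{2M} H(Z)^3, \\
H(\hyp_1) & \leq G\, H(Z)^2, & \quad H(\hyp_i) & \leq G^2 H(F)^{2i-2} H(Z)^4 \quad (2 \leq i \leq M).
\end{aligned}
\end{equation}
In particular, $H(Z^{\perp}) \leq C_K(r)^r H(F)^{r/2} H(Z)$, and for $1 \leq i \leq M$
\begin{equation}
\label{old}
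\max \{ H(\hyp_i), H(V) \} \leq \A_K(N,L,M) \left\{ H(F)^{\frac{L+2M}{4}} H(Z) \right\}^{\frac{(M+1)(M+2)}{2}},
\end{equation}
where
$$\A_K(N,L,M) = \left\{ \left( 2^{2M+1} C_K(L)^2 \right)^L \left( N |\D_K|^{1/d} \right)^{M+5L} \right\}^{\frac{M(M+3)}{8}}.$$
\end{thm}

\begin{thm} \label{CD} Suppose that $(Z,F)$ is regular, and let $\sigma \in \OO(Z,F)$, $\sigma \neq \id$. Then $\sigma = \tau_1 \circ \dots \circ \tau_l$, where $l \leq L$ and the $\tau_i \in \OO(Z,F)$ are reflections bounded as follows. If the image of $\id - \sigma$ is not totally isotropic, then
\begin{equation}
\label{CD1}
H(\tau_i) \leq 2^{8L} N\, H(F)^{2L-1} H(Z)^4 H(\sigma)^{2L}.
\end{equation}
If it is totally isotropic, then $L \geq 4$ and
\begin{equation}
\label{CD2}
H(\tau_i) \leq 16^{(L+1)(L+2)} N^{L+3} H(F)^{2L+3} H(Z)^{2L+8} H(\sigma)^{L+2}.
\end{equation}
In particular, in both cases
\begin{equation}
\label{CDold}
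H(\tau_i) \leq \left\{ \left( 2 N^2 |\D_K|^{\frac{1}{2d}} \right)^{\frac{L^2}{2}} H(F)^{\frac{L}{3}} H(Z)^{\frac{L}{2}} H(\sigma) \right\}^{5^{L-1}}.
\end{equation}
\end{thm}
\bigskip

Section~2 contains the pairing inequality and its first consequences. In section~3 we find a small maximal totally isotropic subspace, and in section~4 we complete the proof of Theorem~\ref{main}. Section~5 collects two lemmas needed for isometries, and Theorem~\ref{CD} is proved in section~6. The last two sections do not depend on sections~3 and~4.
\bigskip

\section{A height inequality for a bilinear pairing}

We first express a ratio of heights as a product of local determinants. Write $X_v$ for the $K_v$-span of a subspace $X \subseteq K^N$. A basis of a subspace $S \subseteq K_v^N$ will be called {\it orthonormal} if it is so in the usual sense when $v | \infty$, and if it is an $O_v$-basis of $S \cap O_v^N$ when $v \nmid \infty$. In both cases the norm of a vector equals the norm of its coordinate vector in such a basis, and the $j$-fold wedge products of the basis vectors are again orthonormal. Also, an orthonormal basis of $S$ extends to one of any larger subspace. For $v \nmid \infty$ this holds because $S \cap O_v^N$ is a direct summand of~$O_v^N$.

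If $X \cap Y = \{\bo\}$, then Hadamard's inequality, applied at each $v$ to the union of orthonormal bases of $X_v$ and $Y_v$, gives
\begin{equation}
\label{sum}
H(X+Y) \leq H(X) H(Y).
\end{equation}

Now let $X_0 \subset X$, and let $\bx_1,\dots,\bx_n \in X$ be a basis of $X$ modulo $X_0$. At each place $v$, extend an orthonormal basis of $(X_0)_v$ to one of $X_v$ by vectors $\be_1,\dots,\be_n$. Define $g_v \in GL_n(K_v)$ by $\bx_j \equiv \sum_i (g_v)_{ij} \be_i$ modulo $(X_0)_v$. Then $g_v \in GL_n(O_v)$ for almost all $v$. Expanding wedge products in these bases, we get
\begin{equation}
\label{ratio}
\frac{H(X)}{H(X_0)} = \prod_v \| \det g_v \|_v^{d_v/d}, \qquad
\frac{H \big( X_0 + K \sum_j t_j \bx_j \big)}{H(X_0)} = \prod_v \| g_v \bt \|_v^{d_v/d}
\end{equation}
for every non-zero $\bt \in K^n$.

Say that a bilinear map $B : X \times Y \to K$ is {\it $b$-bounded} if $b = \prod_v b_v^{d_v/d}$ for positive numbers $b_v$, almost all equal to $1$, such that
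$$\| B(\bx,\bwy) \|_v \leq b_v \|\bx\|_v \|\bwy\|_v \quad \text{for all } \bx \in X_v,\ \bwy \in Y_v.$$
For example, on any pair of subspaces $F$ is $H(F)$-bounded, and the dot product $\bx \cdot \bwy = \sum_i x_i y_i$ is $1$-bounded.

\begin{lem} \label{pairing} Let $X,Y \subseteq K^N$ be subspaces, and let $B : X \times Y \to K$ be a $b$-bounded bilinear map of rank $s$, with left kernel $X_0$ and right kernel $Y_0$. Then
$$H(X_0) H(Y_0) \leq b^s H(X) H(Y).$$
\end{lem}

\proof
We may assume $s \geq 1$. Choose $\bx_i$, $\be_i$, $g_v$ for $X_0 \subset X$ as above, and similarly $\bwy_j$, $\be'_j$, $g'_v$ for $Y_0 \subset Y$, where $1 \leq i,j \leq s$. Then $\Delta = \det ( B(\bx_i,\bwy_j) )$ is a non-zero element of $K$, and at each place
$$\Delta = \det g_v \cdot \det g'_v \cdot \det ( B(\be_i,\be'_j) ).$$
Each row of the last matrix lists the values on an orthonormal family of a linear form of norm at most $b_v$, so the row has norm at most $b_v$. By Hadamard's inequality, $\|\Delta\|_v \leq b_v^s \| \det g_v \|_v \| \det g'_v \|_v$. The product formula and (\ref{ratio}) now give
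\[ 1 \leq b^s \, \frac{H(X)}{H(X_0)} \, \frac{H(Y)}{H(Y_0)}. \qedhere \]
\endproof

\begin{cor} \label{three} We have
\begin{equation}
\label{radical}
H(Z^{\perp}) \leq H(F)^{r/2} H(Z).
\end{equation}
For subspaces $X,Y \subseteq Z$ and a non-zero vector $\ba \in K^N$,
\begin{align}
\label{perp}
H(X \cap Y^{\perp}) & \leq H(F)^{\dim Y} H(X) H(Y), \\
\label{section}
H( \{ \bx \in X : \ba \cdot \bx = 0 \} ) & \leq H(\ba) H(X).
\end{align}
\end{cor}

\proof
Apply Lemma~\ref{pairing} to $F$ on $Z \times Z$, to $F$ on $X \times Y$, and to the dot product on $X \times K\ba$, recalling that all heights are at least $1$.
\endproof

\begin{cor} \label{complement} For subspaces $S \subseteq X \subseteq Z$ there is a subspace $S'$ with $X = S \oplus S'$ and $H(S') \leq H(X)$.
\end{cor}

\proof
Choose coordinate functions on $K^N$ whose restrictions to $S$ form a basis of the dual space $S^*$. Their common zero set $S'$ in $X$ is a complement of $S$. By (\ref{section}), setting a coordinate equal to zero does not increase the height of a subspace.
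\endproof

We call such an $S'$ a {\it small complement} of $S$ in $X$.
\bigskip

\section{Small totally isotropic subspaces}

In this section we prove the form of Vaaler's theorem \cite{vaaler1} that we need. We begin with our only use of the geometry of numbers. Minkowski's convex body theorem states that a compact convex $\bo$-symmetric set in $\real^m$ contains a non-zero point of a lattice whenever its volume is at least $2^m$ times the covolume of the lattice. In terms of heights it reads as follows.

\begin{lem} \label{minkowski} Let $X_0 \subset X \subseteq K^N$ be subspaces with $\dim X/X_0 = n \geq 1$. There is a subspace $U$ with $X_0 \subset U \subseteq X$, $\dim U/X_0 = 1$, and
$$\frac{H(U)}{H(X_0)} \leq C_K(n) \left( \frac{H(X)}{H(X_0)} \right)^{1/n}.$$
\end{lem}

\proof
Let $\lambda$ denote the right hand side, and let $g_v$ be as in (\ref{ratio}). On $\prod_{v | \infty} K_v^n \cong \real^{dn}$ use Lebesgue measure, doubled on each complex coordinate. Then $O_K^n$ has covolume $|\D_K|^{n/2}$, and the ball of radius $r_v(n)$ in $K_v^n$ has volume $1$. Consider the lattice of all $\bt \in K^n$ with $\|g_v \bt\|_v \leq 1$ for every $v \nmid \infty$, and the body defined by $\|g_v \bt_v\|_v \leq \lambda$ for every $v | \infty$. Their covolume and volume are respectively
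$$|\D_K|^{n/2} \prod_{v \nmid \infty} \| \det g_v \|_v^{d_v} \qquad \text{and} \qquad \prod_{v | \infty} \left( \frac{\lambda}{r_v(n)} \right)^{n d_v} \| \det g_v \|_v^{-d_v}.$$
By the first formula in (\ref{ratio}), the volume is exactly $2^{dn}$ times the covolume. So the body contains a lattice point $\bt \neq \bo$, and the second formula in (\ref{ratio}) provides $U$.
\endproof

\begin{thm} \label{isotropic} Let $(Z,F)$ be regular, of dimension $L$ and Witt index $M \geq 1$. Then $Z$ contains a totally isotropic subspace $W$ of dimension $M$ with
$$H(W) \leq \{ 3 C_K(L-M)^2 H(F) \}^{(L-M)/2} H(Z).$$
\end{thm}

\proof
Take $W$ of least height among the totally isotropic subspaces of $Z$ of dimension $M$. Put $n = L-M$, and let $U$ be given by Lemma~\ref{minkowski} for $W \subset Z$. The quadratic form $F$ is non-zero on $U$, since $\dim U > M$, and it vanishes on the hyperplane $W$ of $U$. Hence $F(\bx) = \ell(\bx) \ell'(\bx)$ on $U$, for non-zero linear forms $\ell,\ell'$ on $U$ with $\ker \ell = W$. The subspace $W' = \ker \ell'$, which may equal $W$, is also totally isotropic of dimension $M$. Thus $H(W) \leq H(W')$.

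The bilinear form $B(\bx,\bwy) = \ell(\bx) \ell'(\bwy)$ on $U \times U$ has rank $1$ and kernels $W$ and $W'$. For $\bx,\bwy \in U_v$, the numbers $B(\bx,\bwy)$ and $B(\bwy,\bx)$ have sum $2F(\bx,\bwy)$ and product $F(\bx)F(\bwy)$. So $t = B(\bx,\bwy)$ satisfies
$$t^2 = 2 F(\bx,\bwy)\, t - F(\bx) F(\bwy).$$
Put $a = \|F\|_v \|\bx\|_v \|\bwy\|_v$. If $v | \infty$, then $\|t\|_v^2 \leq 2a \|t\|_v + a^2$, so $\|t\|_v \leq 3a$. If $v \nmid \infty$, then $\|t\|_v^2 \leq \max \{ a \|t\|_v, a^2 \}$, so $\|t\|_v \leq a$. Therefore $B$ is $3H(F)$-bounded. By Lemma~\ref{pairing} and the choice of $U$,
$$1 \leq \frac{H(W) H(W')}{H(W)^2} \leq 3 H(F) \frac{H(U)^2}{H(W)^2} \leq 3 H(F)\, C_K(n)^2 \left( \frac{H(Z)}{H(W)} \right)^{2/n},$$
which is the required bound.
\endproof
\bigskip

\section{Proof of Theorem \ref{main}}

We treat regular spaces first. For these, any maximal totally isotropic subspace leads directly to a full decomposition.

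\begin{thm} \label{regular} Let $(Z,F)$ be regular of Witt index $M \geq 1$, and let $W \subset Z$ be totally isotropic of dimension $M$. Then $Z = \hyp_1 \perp \dots \perp \hyp_M \perp V$, with hyperbolic planes $\hyp_i$ and anisotropic $V$, such that $H(\hyp_1) \leq H(W) H(Z)$ and
$$H(\hyp_i) \leq H(F)^{2i-2} H(W)^2 H(Z)^2, \qquad H(V) \leq H(F)^{2M} H(W) H(Z)^2.$$
\end{thm}

\proof
Starting from $W$ and repeatedly taking a small complement of a line, we get a chain
$$W = W_M \supset \dots \supset W_0 = \{\bo\}, \qquad \dim W_i = i, \quad H(W_i) \leq H(W).$$
Put $Y_{M+1} = Z$. For $i = M,\dots,0$, let $Y_i$ be a small complement of $Y_{i+1} \cap W_i^{\perp}$ in $Y_{i+1}$. Then $H(Y_i) \leq H(Z)$ for all $i$.

The map $\bwy \mapsto F(\,\cdot\,,\bwy)$ identifies $Y_i$ with $W_i^*$. Indeed, it sends $Y_{i+1}$ onto $W_i^*$: for $i=M$ because $Z$ is regular, and for $i<M$ because it sends $Y_{i+1}$ onto $W_{i+1}^*$. By definition $Y_i$ is a complement of its kernel. Since $W_i$ is totally isotropic, the sum $U_i = W_i + Y_i$ is direct, and in suitable bases its Gram matrix is $\left( \begin{smallmatrix} 0 & I \\ I & * \end{smallmatrix} \right)$. So $\{\bo\} = U_0 \subset U_1 \subset \dots \subset U_M$ are regular, $\dim U_i = 2i$, and by (\ref{sum})
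\begin{equation}
\label{chain}
H(U_i) \leq H(W) H(Z).
\end{equation}

Now define
$$\hyp_i = U_i \cap U_{i-1}^{\perp}, \qquad V = Z \cap U_M^{\perp}.$$
By regularity, $U_i = U_{i-1} \perp \hyp_i$ and $Z = U_M \perp V$, and each $\hyp_i$ is a regular plane. It is hyperbolic because it contains $W_i \cap Y_{i-1}^{\perp}$, which is non-zero since $\dim W_i > \dim Y_{i-1}$. The space $V$ is anisotropic, since a non-zero $\bx \in V$ with $F(\bx)=0$ would give a totally isotropic subspace $W + K\bx$ of dimension $M+1$. The bound for $\hyp_1 = U_1$ is (\ref{chain}), and the other bounds follow from (\ref{perp}) and~(\ref{chain}).
\endproof

\begin{proof}[Proof of Theorem \ref{main}]
The bound on $H(Z^{\perp})$ is (\ref{radical}). Let $Z'$ be a small complement of $Z^{\perp}$ in $Z$. Then $Z = Z^{\perp} \perp Z'$, the space $Z'$ is regular of dimension $r$ and Witt index $M$, and $H(Z') \leq H(Z)$. Theorem~\ref{isotropic} gives $W \subset Z'$ with $H(W) \leq G\, H(Z)$, and Theorem~\ref{regular} for $Z'$ gives the rest of (\ref{new}).

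It remains to compare constants. Lemma~\ref{minkowski}, with $X_0 = \{\bo\}$ and $X$ a coordinate subspace, shows that $C_K(j) \geq 1$ for $1 \leq j \leq N$. This settles the second bound on $H(Z^{\perp})$. Also $C_K(j)$ is non-decreasing in $j$, because $\log \Gamma(x+1)$ is convex and vanishes at $0$. Put
$$c = \left( 3 C_K(L)^2 \right)^{L/2}, \qquad Q = H(F)^{(L+2M)/4} H(Z).$$
Then $G \leq c\, H(F)^{(L-M)/2}$. So (\ref{new}) bounds all $H(\hyp_i)$ and $H(V)$ by $c\, Q^3$ if $M=1$, and by $c^2 Q^4$ if $M \geq 2$. The right hand side of (\ref{old}) is at least $c^{M(M+3)/4} Q^{(M+1)(M+2)/2}$, so (\ref{old}) holds in both cases.
\end{proof}
\bigskip

\section{Isometries and non-degenerate chains}

From now on $(Z,F)$ is regular. For $\bu \in Z$ with $F(\bu) \neq 0$, the {\it reflection} along $\bu$ is
$$\tau_{\bu}(\bwy) = \bwy - \frac{2F(\bu,\bwy)}{F(\bu)}\, \bu.$$
It has determinant $-1$ and order $2$, and the same formula extends it to an isometry of $K^N$. To $\sigma \in \OO(Z,F)$ we attach Wall's form, pulled back to $Z \times Z$:
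$$B_{\sigma}(\bx,\bwy) = F(\bx - \sigma \bx, \bwy).$$

\begin{lem} \label{isometry} Let $\sigma,\rho \in \OO(Z,F)$, and let $\bu,\bx \in Z$ satisfy $F(\bu) \neq 0$ and $\sigma \bx \neq \bx$. Then $B_{\sigma}$ is $2H(F)H(\sigma)$-bounded, and
\begin{gather*}
H(\bx - \sigma \bx) \leq 2 H(\sigma) H(\bx), \qquad H(\rho \circ \sigma) \leq H(\rho) H(\sigma), \\
H(\tau_{\bu}) \leq 2N\, H(F) H(\bu)^2.
\end{gather*}
\end{lem}

\proof
Let $A$ be a matrix realizing $H(\sigma)$. From $A^t F A = F$ we get $\|A\|_v \geq 1$ for all $v$. Hence $\|\bwy - A\bwy\|_v \leq 2 \|A\|_v \|\bwy\|_v$ for $\bwy \in Z_v$, and the factor $2$ can be dropped if $v \nmid \infty$. This proves the first two assertions. The third is submultiplicativity of the norms. For the last, $F(\bu) \tau_{\bu}$ has matrix $F(\bu) I_N - 2 \bu \bu^t F$. Its norm is at most $(\sqrt{N}+2) \|F\|_v \|\bu\|_v^2$, and the factor $\sqrt{N}+2 \leq 2N$ can be dropped if $v \nmid \infty$.
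\endproof

Recall that a bilinear form $B$ is {\it alternating} if $B(\bx,\bx)=0$ for all $\bx$. The bound in the next lemma does not depend on $B$.

\begin{lem} \label{flag} Let $X \subseteq Z$ have dimension $s \geq 1$, and let $B$ be a non-degenerate bilinear form on $X$ which is not alternating. There is a chain $\{\bo\} = X_0 \subset X_1 \subset \dots \subset X_s = X$ such that $\dim X_k = k$, $B$ is non-degenerate on $X_k$, and $H(X_k) \leq 4^{s-k} H(X)$ for every $k$.
\end{lem}

\proof
It suffices to find, when $s \geq 2$, a hyperplane $X' \subset X$ with $H(X') \leq 4H(X)$ on which $B$ is non-degenerate and not alternating. The non-zero quadratic form $B(\bx,\bx)$ vanishes identically on at most two hyperplanes of $X$. Choose non-zero $\bwy_1,\bwy_2 \in X$ so that each such hyperplane contains one of them. For $\ba \in K^N$, define $\bx_{\ba} \in X$ by requiring $B(\bx_{\ba},\bwy) = \ba \cdot \bwy$ for all $\bwy \in X$. The map $\ba \mapsto \bx_{\ba}$ is linear and onto, so
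$$P(\ba) = B(\bx_{\ba},\bx_{\ba}) \, (\ba \cdot \bwy_1) (\ba \cdot \bwy_2)$$
is a non-zero form of degree $4$. Let $\prod_i a_i^{m_i}$ be a monomial occurring in $P$. The mixed finite difference of $P$ of order $(m_1,\dots,m_N)$ is a non-zero constant. Hence $P(\ba) \neq 0$ for some integer vector with $0 \leq a_i \leq m_i$ (a standard fact; compare \cite{alon}), and then $H(\ba) \leq 4$.

Put $X' = \{ \bwy \in X : \ba \cdot \bwy = 0 \}$, so that $H(X') \leq 4H(X)$ by (\ref{section}). We have $X = K\bx_{\ba} \oplus X'$ and $B(\bx_{\ba},X') = 0$. The matrix of $B$ is therefore block triangular, and $B$ is non-degenerate on $X'$. It is not alternating there, because $X'$ contains neither $\bwy_1$ nor $\bwy_2$.
\endproof
\bigskip

\section{Proof of Theorem \ref{CD}}

Put $T = \id - \sigma$, $E = \ker T$, $s = \dim T(Z) \geq 1$, and $B = B_{\sigma}$. Since $\sigma$ is an isometry,
\begin{equation}
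\label{identities}
F(T\bx) = 2B(\bx,\bx), \qquad F(T\bx, \sigma \bwy) = -B(\bwy,\bx).
\end{equation}
The left kernel of $B$ is $E$, by regularity. The right kernel $T(Z)^{\perp}$ has the same dimension and contains $E$ by (\ref{identities}), so it also equals $E$. Thus $B$ is non-degenerate on a small complement $X$ of $E$ in $Z$. By (\ref{identities}), $B$ is alternating on $X$ exactly when $T(Z)$ is totally isotropic.
\smallskip

Suppose first that $T(Z)$ is not totally isotropic, and take the chain $X_k$ of Lemma~\ref{flag}. For $1 \leq k \leq s$, the restriction of $B$ to $X_k \times X_{k-1}$ has rank $k-1$; let $\bx_k$ span its left kernel. Since $B$ is non-degenerate on $X_{k-1}$ and on $X_k$, we have $X_k = X_{k-1} \oplus K\bx_k$ and $B(\bx_k,\bx_k) \neq 0$. By (\ref{identities}), the reflection $\tau_k$ along $T\bx_k$ is defined, and
$$\tau_k(\bwy) = \bwy - \frac{B(\bx_k,\bwy)}{B(\bx_k,\bx_k)}\, T\bx_k.$$
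So $\tau_k$ fixes $E$ pointwise, fixes $\bx_j$ for $j<k$, and sends $\bx_k$ to $\sigma \bx_k$. For $j>k$ it fixes $\sigma \bx_j$, because $F(T\bx_k,\sigma \bx_j) = -B(\bx_j,\bx_k) = 0$. Hence $\tau_1 \circ \dots \circ \tau_s$ agrees with $\sigma$ on $E$ and on every $\bx_j$, and therefore equals $\sigma$. By Lemmas~\ref{pairing}, \ref{isometry} and~\ref{flag},
$$H(\bx_k) \leq \{ 2H(F)H(\sigma) \}^{k-1}\, 4^{2(s-k)+1} H(Z)^2.$$
Lemma~\ref{isometry} then gives $H(T\bx_k) \leq 2^{4s-1} H(F)^{s-1} H(Z)^2 H(\sigma)^s$ and
\begin{equation}
\label{rank}
H(\tau_k) \leq 2^{8s} N\, H(F)^{2s-1} H(Z)^4 H(\sigma)^{2s}.
\end{equation}
As $s \leq L$, this proves (\ref{CD1}).
\smallskip

Now suppose that $T(Z)$ is totally isotropic, that is, $T(Z) \subseteq T(Z)^{\perp} = E$. Then $2s \leq L$ and $T^2=0$, so $\det \sigma = 1$. Also $s \geq 2$, since $X$ carries a non-degenerate alternating form. In particular $L \geq 4$. Lemma~\ref{flag}, applied to $F$ on $Z$, gives $\bz \in Z$ with $F(\bz) \neq 0$ and $H(\bz) \leq 4^{L-1} H(Z)$. Put $\sigma' = \tau_{\bz} \circ \sigma$. By Lemma~\ref{isometry},
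\begin{equation}
\label{extra}
\max \{ H(\tau_{\bz}), H(\sigma') \} \leq 16^L N\, H(F) H(Z)^2 H(\sigma).
\end{equation}
Since $\det \sigma' = -1$, the argument just given shows that the image of $\id - \sigma'$ is not totally isotropic. Its dimension $s'$ is at most $s+1$, because $\sigma'$ fixes $E \cap (K\bz)^{\perp}$ pointwise. By the first case, $\sigma = \tau_{\bz} \circ \sigma'$ is a product of $s'+1 \leq s+2 \leq L$ reflections. Inserting (\ref{extra}) and $2s' \leq L+2$ into the bound (\ref{rank}) for $\sigma'$ proves~(\ref{CD2}).
\smallskip

Finally we check (\ref{CDold}). If $L=1$, then $\tau_1 = \sigma$ and it is trivial. If $L \geq 2$, then $5^{L-1} \geq 5L/2$, and also $2N^2 \geq 4N$. So the right hand side of (\ref{CDold}) is at least
$$2^{5L^3/2} N^{5L^3/4} H(F)^{5L^2/6} H(Z)^{5L^2/4} H(\sigma)^{5L/2}.$$
Each of these five exponents is at least the corresponding one in (\ref{CD1}) when $L \geq 2$, and in (\ref{CD2}) when $L \geq 4$. \qed
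\bigskip

\end{document}
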